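\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand\sW{\mathscr{W}}
\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bp{\mathbf{p}}
\newcommand\bx{\mathbf{x}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}

\title{Morse indices as pole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
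The Morse points of a linear Morsification $f_t=f-t\ell$ form a fibre of one rational function on the polar curve. This gives a short elementary proof of the Maxim--Tib\u{a}r formula for the number of Morse points tending to a given point at infinity. As originally stated, the formula has exceptions, even for general $\ell$. We prove it in all the cases where it is true, and we find the correct number in the other cases.
\end{abstract}

\maketitle

\section{Introduction}

When a function is perturbed into a Morse function, one would like to know where the Morse points go as the perturbation is switched off. For a holomorphic germ on $\bC^N$ with an isolated singularity, the number of those which return to the singular point is the Milnor number \cite[Appendix]{Br}. On a singular space, the corresponding number on each stratum is a difference of two polar multiplicities. For isolated singularities this is due to Massey \cite{Ma1}, with another proof in \cite{MT1}.

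For a polynomial $f$ on an affine variety $X\subset\bC^N$ and a general linear function $\ell$, some Morse points of $f_t:=f-t\ell$ may leave every compact set as $t\to0$. Maxim, Rodriguez and Wang \cite{MRW} described the finite limits of the Morse points on the regular part of $X$ by means of vanishing cycles. Maxim and Tib\u{a}r \cite{MT2} then considered each stratum and each limit point, or \emph{attractor}, including those at infinity. Their main result \cite[Theorem 4.1]{MT2} is formula \eqref{eq:MT} below for the number of Morse points tending to an attractor at infinity, called its \emph{Morse index}.

Their proof identifies the Morse points with the simple tangencies between the polar curve and the fibres of $f_t$. This step uses L\^e's polar formula for the Milnor number \cite{Le}, together with the reducedness of the polar curve and its transversality to the levels of $\ell$. The tangencies are then counted on each branch. The later local proof \cite{Ti} rests on the same identification.

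Our aim is to show that this step can be dropped. By the definition of the polar curve, at its points one has $\dd\ell=u\,\dd f$ for a scalar $u$, the Lagrange multiplier. The Morse points of $f_t$ are the solutions of $u=1/t$. Hence \emph{the attractors come from the poles of $u$, and the Morse indices are sums of pole orders} (Lemma \ref{l:poles}). One application of the chain rule computes these orders (\S\ref{ss:a}), and the proof is complete. It uses no Milnor numbers, no tangencies and no scheme structure on the polar curve.

The computation also shows that \emph{the statement of \cite[Theorem 4.1]{MT2} needs a correction}. Its proof asserts that, by genericity, the hyperplane $\{\ell=0\}$ misses the limit point $p$. But $p$ depends on $\ell$, and may lie on this hyperplane for all general $\ell$. For $f=yz+x^2z^2$ on $\bC^3$, the function $f_t$ has exactly one critical point, whereas the formula gives the index $3$ (Example \ref{ex:counter}). So the unrestricted statement cannot be proved. Theorem \ref{t:main}(a) determines, under the hypotheses of \cite{MT2}, exactly when the formula holds. Theorem \ref{t:main}(b), which has a separate proof and no counterpart in \cite{MT2}, gives the index in the remaining case for general $\ell$. Affine attractors are treated in Corollary \ref{c:affine}.

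The ingredients have a history. A lift of the polar curve to $T^*\bC^N\times\bP^1$ is used to follow the Morse points in \cite[\S4, Remark 4.2]{MRW}. Applying the chain rule along a polar branch is Teissier's trick, see \cite[II, Proposition 1.2]{Te} and \cite{Ma2}, and orders of derivatives are compared in the same way in \cite[Proposition 4.2]{MT2}. The differentiation with respect to $\ell$ in \S\ref{ss:b} is the classical envelope argument behind the Legendre transform.

\section{Linear Morsifications and the polar multiplier}

Let $X\subset\bC^N$ be an irreducible affine variety and $\sW$ its canonical Whitney stratification, with connected strata. Let $f$ be a polynomial of degree $d$ on $\bC^N$. We fix a stratum $V\in\sW$ on which $f$ is not constant, and put $V^\circ:=V\setminus\Sing f_{|V}$. All differentials are those of restrictions to $V$. For $\ba\in\bC^N$ we write $\ell_\ba(\bx)=\langle\ba,\bx\rangle:=\sum_i a_ix_i$.

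\begin{definition}
For a linear function $\ell$, let $\Gamma^\circ$ be the set of points $\bx\in V^\circ$ at which
\begin{equation}\label{eq:u}
\dd\ell=u\,\dd f\quad\text{on } T_\bx V
\end{equation}
for some $u\in\bC$. Its closure in $X$ is the \emph{polar locus} $\Gamma_V(\ell,f)$. Since $\dd f\ne0$ on $V^\circ$, the scalar $u$ is unique and is a regular function on $\Gamma^\circ$. We call it the \emph{multiplier}.
\end{definition}

\begin{definition}
We call $\ell$ \emph{admissible} if $\Gamma_V(\ell,f)$ is a curve or is empty, and if all critical points of $f_{t|V}$ are non-degenerate for every small enough $t\neq0$.
\end{definition}

Both conditions are among those defining the set $\Omega$ of general linear functions in \cite[Definition 2.6]{MT2}, so every $\ell\in\Omega$ is admissible. For completeness we recall the standard reason why they are generic.

\begin{lemma}\label{l:generic}
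The function $\ell_\ba$ is admissible for all $\ba$ in a dense Zariski-open subset of $\bC^N$.
\end{lemma}

\begin{proof}
The set $\Gamma^\circ$ of $\ell_\ba$ is the fibre over $\ba$ of
\begin{equation}\label{eq:Z}
Z:=\{(\bx,\ba)\in V^\circ\times\bC^N \mid \dd\ell_\ba\in\bC\,\dd f \text{ at } \bx\}.
\end{equation}
This is a vector bundle of rank $N-\dim V+1$ over $V^\circ$. So $Z$ is smooth and irreducible of dimension $N+1$, and its general fibre over $\bC^N$ is a curve or is empty.

Similarly, $Y:=\{(\bx,\bb)\in V\times\bC^N\mid \dd(f-\ell_\bb)=0\text{ at }\bx\}$ is smooth of dimension $N$. A vector $(v,0)$ is tangent to $Y$ exactly when $v$ is in the kernel of the Hessian of $(f-\ell_\bb)_{|V}$. Thus $(f-\ell_\bb)_{|V}$ is Morse when $\bb$ is a regular value of $Y\to\bC^N$. By Sard's theorem, this holds outside the zeros of some polynomial $\Delta\ne0$. If $\Delta(\ba)\ne0$, then $\Delta(t\ba)\ne0$ for all but finitely many $t$.
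\end{proof}

\section{Attractors and poles of the multiplier}

\subsection{Polar branches}
Let $\ell$ be admissible. Let $C$ be the normalization of the closure of $\Gamma_V(\ell,f)$ in $\bP^N$. It is a compact Riemann surface, possibly disconnected or empty, whose points $\gamma$ are the \emph{branches} of this closure. A local coordinate $s$ at $\gamma$ gives a parametrization $\bx(s)\in\Gamma^\circ$ for small $s\neq0$. We write $\gamma\to(p,\alpha)$ if
\[
\lim_{s\to0}\bigl(\bx(s),f(\bx(s))\bigr)=(p,\alpha)\in\bP^N\times\bP^1 .
\]
We denote by $\ord_\gamma g$ the order of the Laurent series $g(\bx(s))$, the zero series having order $+\infty$. If $g$ is holomorphic at $p$, this is the intersection multiplicity $\mult_p(\{g=0\},\gamma)$.

\subsection{Counting the Morse points}
The \emph{Morse index} $m_{(p,\alpha),V}$ is the number of critical points $\bx$ of $f_{t|V}$ for which $(\bx,f(\bx))$ tends to $(p,\alpha)$ as $t\to0$. As in \cite{MT2}, we put $\delta_{\ge0}[k]:=\max(k,0)$.

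\begin{lemma}\label{l:poles}
Suppose that $p$ is not a common critical point of $f_{|V}$ and $\ell_{|V}$, which is automatic if $p$ is at infinity. Then
\[
m_{(p,\alpha),V}=\sum_{\gamma\to(p,\alpha)}\delta_{\ge0}[-\ord_\gamma u].
\]
\end{lemma}

\begin{proof}
Let $t\ne0$ be small. The critical points of $f_{t|V}$ outside $V^\circ$ are the common critical points of $f_{|V}$ and $\ell_{|V}$. They form a fixed finite set not containing $p$, so they do not contribute. On $V^\circ\setminus\Gamma^\circ$ we have $\dd f_t\neq0$, and at the points of $\Gamma^\circ$ we have $\dd f_t=(1-tu)\,\dd f$. Therefore
\begin{equation}\label{eq:fibre}
V^\circ\cap\Sing f_{t|V}=\{\bx\in\Gamma^\circ\mid u(\bx)=1/t\}.
\end{equation}
Extend $u$ to a holomorphic map $C\to\bP^1$. The curves $C$ and $\Gamma^\circ$ agree outside finite sets, so for small $t$ the set \eqref{eq:fibre} is the fibre $u^{-1}(1/t)\subset C$. By compactness, $u$ is bounded outside any neighbourhood of its poles. Near a pole of order $m$ we have $u=s^{-m}$ in a suitable coordinate. There the fibre consists of the $m$ roots of $s^m=t$, and these tend to the pole.
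\end{proof}

\section{Formulas for the Morse indices}

\subsection{Attractors at infinity}
Let $H^\infty=\{x_{N+1}=0\}\subset\bP^N$ be the hyperplane at infinity, and let $p\in H^\infty$. After renumbering the coordinates, $p$ lies in the chart $x_1\ne0$, with coordinates $x_2,\dots,x_{N+1}$. In this chart
\[
\bx=\frac{(1,x_2,\dots,x_N)}{x_{N+1}},\qquad f=\frac{\overline f}{x_{N+1}^d},
\]
where $\overline f$ is the homogenization of $f$ evaluated at $x_1=1$. We write $\ell(p)=0$ if $p$ lies on the projective hyperplane $\{\ell=0\}$. When $\alpha=\infty$, the terms containing $\alpha$ are to be omitted from $\overline f-\alpha x_{N+1}^d$ and from $f-\alpha$.

\begin{theorem}\label{t:main}
Let $V\in\sW$ be a stratum on which $f$ is not constant.

\smallskip\noindent
{\rm (a)} Let $\ell$ be admissible and $(p,\alpha)\in H^\infty\times\bP^1$. If $\ell(p)\ne0$, then
\begin{equation}\label{eq:MT}
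m_{(p,\alpha),V}=\sum_{\gamma\to(p,\alpha)}\delta_{\ge0}\Bigl[\mult_p\bigl(\{\overline f-\alpha x_{N+1}^d=0\},\gamma\bigr)-(d-1)\mult_p(H^\infty,\gamma)\Bigr].
\end{equation}
If $\ell(p)=0$, then \eqref{eq:MT} holds if and only if its right-hand side is zero.

\smallskip\noindent
{\rm (b)} There is a dense Zariski-open set $\Omega'$ of admissible linear functions such that, for all $\ell\in\Omega'$ and all $(p,\alpha)\in H^\infty\times\bP^1$ with $\ell(p)=0$,
\begin{equation}\label{eq:new}
m_{(p,\alpha),V}=\sum_{\gamma\to(p,\alpha)}\mult_p(H^\infty,\gamma).
\end{equation}
Moreover, this sum is empty if $\alpha=\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}(a)}\label{ss:a}
Let $\gamma\to(p,\alpha)$, and set
\[
e:=\mult_p(H^\infty,\gamma)=\ord_\gamma x_{N+1}\geq 1,\qquad k:=\ord_\gamma(f-\alpha)\neq0 .
\]
Since $\overline f-\alpha x_{N+1}^d=x_{N+1}^d(f-\alpha)$, the expression in square brackets in \eqref{eq:MT} equals $k+e$.

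We have $\bx(s)=s^{-e}(\bp+O(s))$, where the vector $\bp\ne0$ represents $p$. Evaluating \eqref{eq:u} on the tangent vector $s\,\bx'(s)$ gives
\begin{equation}\label{eq:chain}
u\cdot s\frac{\dd}{\dd s}f(\bx(s))=\ell\bigl(s\,\bx'(s)\bigr)=s^{-e}\bigl(-e\,\ell(\bp)+O(s)\bigr).
\end{equation}
The left-hand side has order $\ord_\gamma u+k$. If $\ell(p)\ne0$, we get $-\ord_\gamma u=k+e$, and \eqref{eq:MT} follows from Lemma \ref{l:poles}.

If $\ell(p)=0$, we get $-\ord_\gamma u<k+e$, also when one of the orders is infinite. So each term of \eqref{eq:MT} is at least the corresponding term of Lemma \ref{l:poles}, with equality exactly when it is zero. \qed

\subsection{Proof of Theorem \ref{t:main}(b)}\label{ss:b}
When $\ell(p)=0$, the leading term in \eqref{eq:chain} vanishes. We obtain a non-zero leading term by letting the branch move with $\ell$ and differentiating in that direction.

\subsubsection{Branches in a family}
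Let $\widetilde Z$ be the normalization of the closure in $\bP^N\times\bC^N$ of the variety $Z$ of \eqref{eq:Z}. It is proper over $\bC^N$ and contains $Z$ as an open subset. The multiplier $u$ is a regular function on $Z$, not identically zero. Let $D\subset\widetilde Z$ be the complement of $Z\cap\{u\ne0\}$. Let $D'\subset D$ be the closed set of points lying over pairs $(q,\ba)$ with $q\in H^\infty$ and $\ell_\ba(q)=0$.

We have $\dim D\le N$, and $\dim\Sing\widetilde Z<N$ by normality. From the open set of Lemma \ref{l:generic} we remove the closures of the following sets, all of dimension $<N$:
\begin{itemize}
\item the images of $\Sing\widetilde Z$ and of $\Sing D$;
\item the images of the irreducible components of $D$ and of $D'$ of dimension $<N$;
\item the set of critical values of the projection $D\setminus\Sing D\to\bC^N$.
\end{itemize}
What remains is $\Omega'$.

Let $\ell=\ell_{\ba_0}$ with $\ba_0\in\Omega'$, and let $\gamma\to(p,\alpha)$ with $p\in H^\infty$ and $\ell(p)=0$. The punctured branch lies in the fibre of $Z$ over $\ba_0$, and by properness it tends to a point $z\in D'$. By the choice of $\Omega'$, near $z$ the space $\widetilde Z$ is smooth, and $D'=D$ is a smooth hypersurface $\{s=0\}$ on which $\ba$ is a system of coordinates. Hence $(\ba,s)$ are coordinates on $\widetilde Z$ at $z$, and $\gamma$ is the axis $\{\ba=\ba_0\}$, with local coordinate $s$.

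Near $z$, the meromorphic functions $u$ and $x_{N+1}$ have no zeros or poles outside $\{s=0\}$. So each is a power of $s$ times a unit, and we can write
\[
u=s^{-m}\cdot(\text{unit}),\qquad \bx(\ba,s)=s^{-e}\bigl(\bp(\ba)+O(s)\bigr),\qquad f(\bx(\ba,s))=\sum_j c_j(\ba)s^j .
\]
Here $m=-\ord_\gamma u$ and $e=\mult_p(H^\infty,\gamma)$, all coefficients are holomorphic in $\ba$, and the first component $p_1$ of $\bp$ does not vanish. By Lemma \ref{l:poles}, it suffices to show that $m=e$ and that $\alpha$ is finite.

\subsubsection{Computation of $m$}
Since $D'=D$ near $z$, we have $\langle\ba,\bp(\ba)\rangle\equiv0$. Differentiating gives $\langle\ba,\partial\bp/\partial a_1\rangle=-p_1$. The map $\bx(\ba,s)$ takes values in $V$ for $s\ne0$, so we may evaluate \eqref{eq:u} on $\partial\bx/\partial a_1$ and on $s\,\partial\bx/\partial s$:
\[
u\sum_j\frac{\partial c_j}{\partial a_1}s^j=s^{-e}\bigl(-p_1+O(s)\bigr),\qquad\quad u\sum_j j\,c_js^j=O(s^{1-e}).
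\]
The first equality shows that $c_{m-e}$ is not constant. The second shows that $jc_j\equiv0$ for all $j\le m-e$. Taking $j=m-e$, we obtain $m=e$. Then $c_j\equiv0$ for all $j<0$, so $\alpha=c_0(\ba_0)$ is finite. \qed

\subsection{Affine attractors}
The same argument as in \S\ref{ss:a} recovers \cite[Corollary 4.4]{MT2}. Let $\Sing_\sW f:=\bigcup_{W\in\sW}\Sing f_{|W}$, and write $m_{p,V}:=m_{(p,f(p)),V}$ for $p\in X$.

\begin{corollary}\label{c:affine}
For all $\ell$ in a dense Zariski-open set, and all $p\in\Sing_\sW f$,
\[
m_{p,V}=\mult_p\bigl(\{f=f(p)\},\Gamma_V(\ell,f)\bigr)-\mult_p\bigl(\{\ell=\ell(p)\},\Gamma_V(\ell,f)\bigr).
\]
\end{corollary}

\begin{proof}
The set $f(\Sing_\sW f)$ is finite, so the part of $Z$ on which $f$ takes these values has dimension $\le N$. Also, the conormal bundle $T:=Z\cap\{u=0\}$ of $V^\circ$ has dimension $N$, so its boundary $\overline T\setminus T$ in $\bC^N\times\bC^N$ has dimension $<N$. Take an admissible $\ell=\ell_\ba$ such that the first set has finite fibre over $\ba$, and the boundary has empty fibre over $\ba$.

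Then $f$ is not constant on any branch $\gamma$ at $p$, and $(p,\ba)\notin\overline T$ because $p\notin V^\circ$. As $\overline T$ contains the conormal bundle of $V$, the point $p$ is not critical for $\ell_{|V}$, and Lemma \ref{l:poles} applies. Moreover $u$ does not tend to $0$ along $\gamma$, since $(\bx,\ba-u\grad f(\bx))\in T$ for $\bx\in\Gamma^\circ$, where $\grad f=(\partial f/\partial x_i)_i$. Evaluating \eqref{eq:u} on $s\,\bx'(s)$ therefore gives
\[
0\le-\ord_\gamma u=\ord_\gamma\bigl(f-f(p)\bigr)-\ord_\gamma\bigl(\ell-\ell(p)\bigr).
\]
It remains to sum over the branches at $p$.
\end{proof}

\section{Examples}

\subsection{Example}\label{ex:plane}
Let $X=\bC^2$, $f=x+x^2y$ and $\ell=x+y$, as in \cite[\S5.1]{MT2}. The polar curve is $\{1+2xy=x^2\}$, parametrized by $x\in\bC^*$, and $u=1/x^2$. The only pole of $u$ is double, and its branch tends to $([0;1;0],0)$. So there is one attractor, of index $2$. This agrees with \eqref{eq:MT}, since $k=e=1$.

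On $X=\bC^2$, formula \eqref{eq:MT} in fact holds for every $f$ once $\ell$ is general. Indeed, by Theorem \ref{t:main}(b), a branch with $\ell(p)=0$ has $\alpha$ finite. Then $p$ is one of the finitely many zeros of the top-degree form of $f$, and a general $\ell$ vanishes at none of them. This is why the examples of \cite{MT2}, all in $\bC^2$, show no exception.

\subsection{Example}\label{ex:counter}
Let $X=\bC^3$, $f=yz+x^2z^2$, and $\ell=ax+by+cz$ with $abc\ne0$. The critical points of $f_t$ are given by $2xz^2=ta$, $z=tb$ and $y+2x^2z=tc$. For each $t\ne0$ there is exactly one solution,
\[
x=\frac{a}{2b^2t},\qquad y=ct-\frac{a^2}{2b^3t},\qquad z=bt.
\]
It is a Morse point, as the Hessian determinant is $-2z^2$. These points make up the polar curve, and $t=z/b$ is a coordinate on it. Along this curve,
\[
f=-\frac{a^2}{4b^2}+bc\,t^2,\qquad \ell=2bc\,t .
\]
The branch $t\to0$ tends to $p=[b;-a;0;0]$, with $\alpha=-a^2/(4b^2)$. Note that $\ell(p)=0$. We have $d=4$, $e=1$ and $k=2$, so the right-hand side of \eqref{eq:MT} is $6-3=3$. The Morse index is $1$, in agreement with \eqref{eq:new}. Since this happens whenever $abc\ne0$, the statement of \cite[Theorem 4.1]{MT2} cannot be repaired by shrinking $\Omega$.

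\subsection{Example}\label{ex:quadric}
Let $X=\{z=xy\}\subset\bC^3$, $f=x$, and $\ell=ax+by+cz$ with $c\ne0$. The polar curve is the line $X\cap\{x=-b/c\}$. Both $f$ and $\ell$ are constant on it, so it lies in a fibre of every $f_t$. Thus tangency does not single out the Morse point, and the right-hand side of \eqref{eq:MT} is infinite. The multiplier $u=a+cy$ still gives the answer. It has one simple pole, at infinity, so $f_t$ has one Morse point, which escapes along the line.

\end{document}
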